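# Triangular vortex lattice as the ground state of the full nonlinear electrodynamics of ρ mesons in a strong magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the classical electrodynamics of ρ mesons, a magnetic field above $B_c=m_\rho^2/e$ creates a charged condensate threaded by vortices. Their triangular arrangement has so far been inferred from a quartic functional restricted to the lowest Landau level. In this paper we derive it from the complete nonlinear energy, with no ansatz and no assumption that the fields are small. We find the ground-state energy near $B_c$, with a lower bound that is uniform in the size and shape of the periodicity cell. We show that every state of nearly minimal energy is locally triangular outside a vanishing fraction of the plane. On any fixed cell that fits a triangular lattice, the global minimum is exactly triangular in a finite interval of fields above $B_c$. Its neutral condensate has precisely three vortices and three antivortices per superconductor vortex. Recent sharp results on the lowest Landau level serve as input.

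## I. Introduction

A charged vector particle with gyromagnetic ratio 2 becomes tachyonic in a strong magnetic field. Ambjørn and Olesen described the resulting condensation of $W$ bosons [1]. Chernodub proposed that ρ mesons condense in the same way at $B_c=m_\rho^2/e$ and turn the vacuum into a superconductor [2]. His argument uses the Djukanovic–Schindler–Gegelia–Scherer (DSGS) model [3]. Whether the transition occurs in QCD itself is disputed [4], and our statements concern the classical DSGS model.

The vortex structure of this phase was studied by Chernodub, Van Doorsselaere and Verschelde [5]. They restricted the condensate to the lowest Landau level (LLL), truncated the energy at quartic order, and minimized it numerically over families with up to eight coefficients. The best state was triangular, and plots of the neutral condensate showed three vortices and three antivortices per cell. Electroweak lattices were compared in Ref. [6]. Gardner and Sigal proved that the triangular shape is asymptotically optimal among the small electroweak solutions with one flux quantum per cell [7].

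The scalar LLL problem has been solved more recently. Using the auxiliary functions constructed for the universal optimality of the triangular lattice [8], Di Fratta and Slastikov [9] and Cheng [10] showed that this lattice minimizes the Abrikosov ratio for any number of vortices. Crystallization in a rotating Bose gas followed [11].

These results do not determine the ground state of the ρ-meson theory, because its low-energy states are not known to lie near the LLL. In the Ginzburg–Landau (GL) model that step is made by localization and projection [12], with the help of a maximum principle. The DSGS energy offers no such pointwise bound. Its kinetic term is degenerate, and it bounds neither the gradient nor the fourth power of the charged field.

This paper supplies the missing step by exploiting a hidden $U(2)$ structure of the model. With $\epsilon=B_{\rm ext}/B_c-1$ small and positive, we prove that the condensation energy density of every configuration, on every periodicity cell, satisfies

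$$
\delta\mathcal E\ge(1+C\epsilon^{1/4})\,\delta\mathcal E_\triangle,\qquad 
\delta\mathcal E_\triangle=-\frac{(eB_{\rm ext}-m_\rho^2)^2}{2\,[e^2+(g_s^2-e^2)\beta_\triangle]} . \tag{1}
$$

Here $g_s$ is the $\rho\pi\pi$ coupling, $\beta_\triangle\approx1.0194$, and $C$ depends only on $g_s/e$. The triangular lattice reaches $\delta\mathcal E_\triangle$ up to a relative error $O(\epsilon)$.

In Section II we state the LLL results that we use and extend them to the nonlocal interaction of the ρ mesons. In Section III we prove Eq. (1) and determine the superconductor and superfluid vortex lattices. Section IV contains the conclusions.

## II. Ginzburg–Landau model: the lowest Landau level

We write $z=x_1+ix_2$, and $X_\pm=X_1\pm iX_2$, $X^\perp=(-X_2,X_1)$ for any vector $X$. Brackets $\langle\dots\rangle$ denote cell averages, and $\|\cdot\|_p$ is the $L^p$ norm. In a unit magnetic field with potential $a_0=x^\perp/2$, the linearized GL condensate obeys

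$$
\mathfrak D\psi\equiv(\partial_++z/2)\psi=0, \tag{2}
$$

so that $e^{|z|^2/4}\psi$ is entire. A solution is *periodic* if it is invariant, up to phases, under the magnetic translations of a lattice whose cell has area $2\pi N$ with integer $N$.

A *triangular state* $U$ is a solution with $N=1$ on an equilateral triangular lattice, normalized by $\langle|U|^2\rangle=1$. Its position, orientation and phase are arbitrary. With a vortex at the origin, its density is [13]

$$
|U|^2=\sum_k(-q)^{M}e^{ik\cdot x},\qquad M=\frac{\sqrt3\,k^2}{4\pi},\qquad q=e^{-\pi/\sqrt3}<\frac16 . \tag{3}
$$

The sum runs over the reciprocal lattice, on which $M=0,1,3,4,7,\dots$. A cell is *compatible* if its periods are also periods of some triangular state.

For a periodic solution let $\omega_k$ be the Fourier coefficients of $|\psi|^2/\langle|\psi|^2\rangle$, and put

$$
S_k=e^{k^2/2}|\omega_k|^2,\qquad \Theta_\psi(t)=\sum_kS_k\,e^{-tk^2/2}.
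$$

The Abrikosov ratio is $\Theta_\psi(1)$. The weights satisfy $0\le S_k\le S_0=1$ and are self-dual (Ref. [10], Sections 4.2 and 4.3): for every radial Schwartz function $H$,

$$
\sum_kS_kH(k)=\sum_kS_k\hat H(k),\qquad \hat H(k)=\int\frac{d^2p}{2\pi}\,e^{-ik\cdot p}H(p). \tag{4}
$$

We take three further results from recent preprints.

**(A)** For each $t>0$ there is a real radial Schwartz function with $H_t(k)\le e^{-tk^2/2}$ and $\hat H_t(k)\ge0$. Both inequalities are equalities at the nonzero vectors $k$ of Eq. (3). This is the computer-assisted theorem of Ref. [8].

**(B)** Suppose that a bounded nonzero solution of Eq. (2) on the plane has a density whose Fourier transform is supported where $\sqrt3k^2/4\pi$ is an integer. Then it is a multiple of a triangular state [11].

**(C)** On a compatible cell with fixed boundary phases, $\Theta_\psi(1)$ is minimized only by multiples of triangular states. Modulo constant factors these minima are finite in number and nondegenerate. This is Ref. [10], Theorems 6.2 and 6.3, which rest on a strict form of (A) taken from the estimates of Ref. [8].

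The ρ-meson problem involves the nonlocal ratio [5]

$$
\beta_\rho(\psi)=\frac{m_0^2\,\langle|\psi|^2K|\psi|^2\rangle}{\langle|\psi|^2\rangle^2}
=\frac{m_0^2}{2}\int_1^\infty dt\;e^{-m_0^2(t-1)/2}\,\Theta_\psi(t),\qquad K=\frac1{m_0^2-\Delta}. \tag{5}
$$

The linear programming argument [14], used at $t=1$ in Refs. [9,10], applies to every $t$. By (A) and Eq. (4),

$$
\Theta_\psi(t)\ge1-H_t(0)+\sum_kS_k\hat H_t(k)\ge1-H_t(0)+\hat H_t(0),
$$

and both steps are equalities for $\psi=U$. Hence $\Theta_\psi(t)\ge\Theta_U(t)$, and

$$
\beta_\rho(\psi)\ge\beta_\triangle\equiv\beta_\rho(U)=\sum_k\frac{m_0^2\,q^{2M}}{m_0^2+4\pi M/\sqrt3}. \tag{6}
$$

We also need to know what near equality implies. Along a sequence of periodic fields, we say that a property holds at *typical* points if the exceptions fill a fraction of the cell that tends to zero.

*Let $\psi_j$ be periodic solutions on arbitrary cells, with $\langle|\psi_j|^2\rangle=1$ and $\beta_\rho(\psi_j)\to\beta_\triangle$. On a disk of any fixed radius around a typical point there is a triangular state $U$ such that, uniformly on the disk,*

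$$
\psi_j-U\to0,\qquad \nabla K\left(|\psi_j|^2-|U|^2\right)\to0. \tag{7}
$$

To prove this, note that $\Theta_{\psi_j}$ is decreasing and lies above $\Theta_U$. Equation (5) therefore forces $\Theta_{\psi_j}(t)\to\Theta_U(t)$ for every $t>1$. Equation (4) gives $\Theta_\psi(1)\le\Theta_\psi(1/2)=2\Theta_\psi(2)$, so $\langle|\psi_j|^4\rangle$ is bounded. Consider the multiplier

$$
\mu(k)=e^{-k^2/2}\,\frac{\sin(\sqrt3k^2/4)}{\sqrt3k^2/4},
$$

which vanishes exactly where $\sqrt3k^2/4\pi$ is a positive integer. Approximating $e^{k^2}\mu^2$ uniformly by polynomials in $e^{-k^2}$, we find that $\sum_k\mu^2|\omega_k|^2$ tends to its triangular value, which is 1. Thus $\mu(-i\nabla)|\psi_j|^2-1$ tends to zero in mean square.

Suppose that Eq. (7) fails by a fixed amount on a fixed fraction of centers. By Markov's inequality we can choose such centers, and move them to the origin, so that

$$
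\int\frac{|\psi_j|^4}{(1+|x|)^3}\le\text{const},\qquad 
\int\frac{\left|\mu(-i\nabla)|\psi_j|^2-1\right|^2}{(1+|x|)^3}\to0 .
$$

By Montel's theorem a subsequence converges locally uniformly to a solution $\psi_\infty$ of Eq. (2). The first bound lets us pass to the limit in convolutions with rapidly decaying kernels, including $\nabla K$. In particular $\mu(-i\nabla)|\psi_\infty|^2=1$.

The spectrum of $|\psi_\infty|^2$ therefore satisfies the condition in (B), and for $|k|<1$ it is that of the constant 1. Convolution with a nonnegative Schwartz function whose spectrum lies in $|k|<1$ gives a constant, so the local integrals of $|\psi_\infty|^2$ are uniformly bounded. The mean value inequality then shows that $\psi_\infty$ is bounded. By (B) it is a triangular state, which contradicts the choice of centers.

Finally, let $\Pi$ be the LLL projector. The Cauchy–Pompeiu formula gives (see Ref. [10], Lemma 3.4)

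$$
|f-\Pi f|\le\frac{e^{-|x|^2/4}}{2\pi|x|}*|\mathfrak Df| . \tag{8}
$$

This convolution maps $L^2$ and $L^4$ to $L^4$ by Young's inequality, and $L^{4/3}$ to $L^4$ by the Hardy–Littlewood–Sobolev (HLS) inequality. The bounds are uniform on square tori of side at least 1.

## III. Condensation of ρ mesons

### A. General properties

#### 1. The model and its $U(2)$ form

The DSGS Lagrangian is

$$
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac12\rho^\dagger_{\mu\nu}\rho^{\mu\nu}+m_\rho^2\rho^\dagger_\mu\rho^\mu-\tfrac14\rho^{(0)}_{\mu\nu}\rho^{(0)\mu\nu}+\tfrac12m_\rho^2\rho^{(0)}_\mu\rho^{(0)\mu}+\frac e{2g_s}F^{\mu\nu}\rho^{(0)}_{\mu\nu},
$$

where

$$
\rho_{\mu\nu}=D_\mu\rho_\nu-D_\nu\rho_\mu,\qquad D_\mu=\partial_\mu+ig_s\rho^{(0)}_\mu-ieA_\mu,
$$

$$
\rho^{(0)}_{\mu\nu}=\partial_\mu\rho^{(0)}_\nu-\partial_\nu\rho^{(0)}_\mu-ig_s(\rho^\dagger_\mu\rho_\nu-\rho_\mu\rho^\dagger_\nu).
$$

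We set $m_\rho=1$ and define

$$
b=eB_{\rm ext}=1+\epsilon,\qquad \kappa=g_s^2/e^2-1>0,\qquad m_0^2=1+1/\kappa .
$$

For $g_s=5.88$ and $e=0.303$, Eq. (6) gives the value of $\beta_\triangle$ quoted above. The derivation holds for any $\kappa>0$.

For the transverse components we write $a=eA$, $Z=g_s\rho^{(0)}$ and $W=g_s\rho$, with $W_1=w+v$ and $W_2=i(w-v)$. The field $w$ is the polarization that condenses, and its zeros are the superconductor vortices. We also put

$$
h=\operatorname{curl}a,\qquad n=2|w|^2-2|v|^2,\qquad G=h-\operatorname{curl}Z-n,\qquad r=D_+w-D_-v .
$$

The energy density of static, $x_3$-independent transverse fields is then

$$
g_s^2\mathcal E=\tfrac12G^2+|r|^2+2|w|^2+2|v|^2+\tfrac12|Z|^2+\tfrac\kappa2h^2. \tag{9}
$$

For general fields, $T_{00}$ contains in addition the analogous squares with an index 0 or 3. Our lower bounds therefore extend to such fields slice by slice.

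We admit all smooth fields that are periodic up to an electromagnetic gauge transformation and have $\langle h\rangle=b$. The cell may have any shape and carry any integer number of flux quanta. The condensation energy is $\delta\mathcal E=\langle\mathcal E\rangle-B_{\rm ext}^2/2$.

The fields combine into a $U(2)$ connection $\mathcal D=\nabla-i\mathcal B$ with curvature $\mathcal M=i[\mathcal D_1,\mathcal D_2]$:

$$
\mathcal B=\begin{pmatrix}a-Z/2&W/\sqrt2\\ \bar W/\sqrt2&Z/2\end{pmatrix},\qquad 
\mathcal M=\begin{pmatrix}(h+G)/2&ir/\sqrt2\\-i\bar r/\sqrt2&(h-G)/2\end{pmatrix}. \tag{10}
$$

With the unit doublet $\Phi=(0,1)^T$, Eq. (9) takes the $U(2)$-invariant form

$$
g_s^2\mathcal E=\operatorname{tr}\mathcal M^2+\tfrac{\kappa-1}2(\operatorname{tr}\mathcal M)^2+2|\mathcal D\Phi|^2 .
$$

In this form, standard theory [15] gives a smooth minimizer on every cell. By Uhlenbeck's theorem a minimizing sequence $(\mathcal B,\Phi)$ has, after gauge transformations, a subsequence that converges weakly in $H^1$, and the energy is lower semicontinuous. Morrey's theory of two-dimensional minimizers makes the limit $\Phi$ Hölder continuous, and elliptic regularity in the Coulomb gauge makes the pair smooth. One then returns to the gauge $\Phi=(0,1)^T$.

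#### 2. The onset of condensation

Since $\langle G\rangle=b-\langle n\rangle$, Eq. (9) gives

$$
g_s^2\delta\mathcal E=\left\langle\tfrac12(G-b)^2+|r|^2+2(1-b)|w|^2+2(1+b)|v|^2+\tfrac12|Z|^2+\tfrac\kappa2(h-b)^2\right\rangle .
$$

For $0<b\le1$ this is nonnegative, and it vanishes only if $W=Z=0$ and $h=b$. The homogeneous vacuum is thus the unique ground state up to $B_c$, and no first-order transition precedes the instability.

For $b>1$ we use a Bogomolny-type rearrangement, as in the electroweak theory [1]. For any real $\lambda$ put $u=G-1$, $\tilde h=h-1-\lambda$ and

$$
\sigma_\lambda=\tfrac12u^2+\tfrac\kappa2\tilde h^2+\tfrac12|Z|^2+|r|^2+4|v|^2 .
$$

Then, exactly,

$$
g_s^2\delta\mathcal E=\langle\sigma_\lambda\rangle-\tfrac12\epsilon^2-\tfrac\kappa2(\lambda-\epsilon)^2, \tag{11}
$$

$$
n-\lambda=\tilde h-u-\operatorname{curl}Z . \tag{12}
$$

An upper bound on the minimum follows from a trial state. Take $v=0$ and $w\propto\psi(\sqrt b\,x)$, with $\psi$ a fixed periodic LLL state and $\langle n\rangle=O(\epsilon)$. Let $\phi=K(n-\langle n\rangle)$, $Z=\nabla^\perp\phi$ and $a=ba_0+\nabla^\perp\Delta^{-1}\phi/\kappa$. Then $u=\epsilon-\langle n\rangle-\phi$ and $r=O(\epsilon^{3/2})$. Equation (11) with $\lambda=\epsilon$ reproduces the quartic energy of Ref. [5]:

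$$
g_s^2\delta\mathcal E=-\epsilon\langle n\rangle+\frac{1+\kappa\beta_\rho(\psi)}{2(1+\kappa)}\langle n\rangle^2+O(\epsilon^3). \tag{13}
$$

For $\psi=U$ the best amplitude is

$$
\langle n\rangle=n_\triangle\equiv\frac{(1+\kappa)\,\epsilon}{1+\kappa\beta_\triangle},
$$

which gives $\delta\mathcal E=\delta\mathcal E_\triangle+O(\epsilon^3)$ on every compatible cell. On any other cell we cut off $w$, $Z$ and $a-ba_0$ in a boundary layer of unit width. This costs $O(\epsilon)$ per unit length of the perimeter, so the same energy density is reached in the infinite-volume limit.

#### 3. Lower bound on the energy density

From now on we take $\lambda=\beta_\triangle n_\triangle$, which is proportional to $\epsilon$. Equation (11) becomes

$$
g_s^2(\delta\mathcal E-\delta\mathcal E_\triangle)=\langle\sigma_\lambda\rangle-\tfrac12c\lambda^2,\qquad c=\frac{1-1/\beta_\triangle}{m_0^2}<1. \tag{14}
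$$

Let $s=\sqrt\lambda$ be small, and let $L$ be the smallest length with $L\ge1/s$ and $L^2\in2\pi\mathbb Z$. We prove the following local estimate, which needs no boundary conditions.

*For arbitrary smooth fields on a square $Q$ of side $L$,*

$$
\frac1{L^2}\int_Q\sigma_\lambda\ \ge\ \tfrac12c\lambda^2+\Sigma_Q-C\lambda^{9/4}, \tag{15}
$$

*where the surplus $\Sigma_Q$, defined below, is nonnegative.*

If the left side exceeds $\lambda^2$, Eq. (15) holds with $\Sigma_Q=\lambda^2/2$. Otherwise $\int_Q\sigma_\lambda\lesssim s^2$, where $\lesssim$ hides a constant that depends only on $\kappa$. In that case $u$, $\tilde h$, $h-1$, $Z$, $r$ and $v$ are all $O(s)$ in $L^2(Q)$. The argument has four steps.

*Step 1: local size of the condensate.* Let $Q'$ consist of the points of $Q$ at distance at least 4 from its boundary. Cover $Q'$ by unit disks centered at integer points $j$, and let $s_j^2$ be the integral of $\sigma_\lambda$ over $|x-j|<3$. Integrate Eq. (12) against a cutoff supported in this larger disk, and move the derivative off $Z$. This gives $\int_{|x-j|<2}|w|^2\lesssim\lambda+s_j$, and therefore

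$$
\sum_j\Big(\int_{|x-j|<2}|w|^2\Big)^2\lesssim\lambda^2L^2+s^2\lesssim s^2. \tag{16}
$$

*Step 2: removal of the rough part.* The energy controls $D_+w-D_-v$ but not $D_+w$, so $w$ cannot be projected directly. We first correct it using the $U(2)$ structure. Define

$$
\xi=\mathcal D_+\Phi=-i\binom{\sqrt2\,v}{Z_+/2},\qquad \chi=\mathcal D_-\Phi=-i\binom{\sqrt2\,w}{Z_-/2}.
$$

We have $\|\xi\|_2\lesssim s$. By Eq. (10), $\mathcal M=\operatorname{diag}(1,0)+\mathcal M'$ with $\|\mathcal M'\|_2\lesssim s$. The commutator $[\mathcal D_+,\mathcal D_-]=-2\mathcal M$ yields an identity that is linear in $\chi$:

$$
\mathcal D_+\chi=\mathcal D_-\xi-2\mathcal M'\Phi. \tag{17}
$$

For any doublet $\eta$ that vanishes on $\partial Q$, integration by parts gives

$$
\|\mathcal D\eta\|_2^2=\|\mathcal D_\pm\eta\|_2^2\pm\int\eta^\dagger\mathcal M\eta .
$$

The last term is at most $\|\eta\|_2^2+\|\mathcal M'\|_2\|\eta\|_4^2$ in modulus. Kato's inequality $|\nabla|\eta||\le|\mathcal D\eta|$ and Ladyzhenskaya's inequality give $\|\eta\|_4^2\lesssim\|\eta\|_2\|\mathcal D\eta\|_2$. Hence, for either sign,

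$$
\|\mathcal D\eta\|_2+\|\eta\|_4\lesssim\|\mathcal D_\pm\eta\|_2+\|\eta\|_2 . \tag{18}
$$

By the Lax–Milgram theorem there is an $\eta\in H_0^1(Q)$, smooth in the interior, with

$$
(1-\mathcal D_+\mathcal D_-)\eta=\mathcal D_-\xi .
$$

Testing this equation with $\eta$ gives $\|\eta\|_2^2+\|\mathcal D_-\eta\|_2^2\le\|\mathcal D_+\eta\|_2\|\xi\|_2$. By Eq. (18), both $\eta$ and $\mathcal D_-\eta$ are then $O(s)$ in $L^2$.

Put $\chi_0=\chi+\mathcal D_-\eta$. The uncontrolled term $\mathcal D_-\xi$ in Eq. (17) cancels, leaving $\mathcal D_+\chi_0=\eta-2\mathcal M'\Phi$. Thus

$$
\|\chi_0-\chi\|_2\lesssim s,\qquad\|\mathcal D_+\chi_0\|_2\lesssim s. \tag{19}
$$

Now apply Eq. (18) to $\chi_0$ times a cutoff that equals 1 for $|x-j|<1$ and vanishes for $|x-j|>2$. Take fourth powers and sum over $j$. The field $w$ contributes $O(s^2)$ by Eq. (16), while $Z$, $\chi_0-\chi$ and $\mathcal D_+\chi_0$ contribute $O(s^4)$. Therefore

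$$
\|\chi_0\|_{L^4(Q')}\lesssim s^{1/2}. \tag{20}
$$

*Step 3: projection on the LLL.* Inside $Q$ choose the electromagnetic gauge $a=a_0+\alpha$, where $\alpha$ is the Biot–Savart potential of the field $h-1$ restricted to $Q$. Then $\operatorname{div}\alpha=0$, and the HLS and Hölder inequalities give

$$
\|\alpha\|_4\lesssim\|h-1\|_{4/3}\lesssim L^{1/2}s\lesssim s^{1/2}.
$$

The corrected condensate is $f=i(\chi_0)_1/\sqrt2$. By Eq. (19), $\|w-f\|_2\lesssim s$. The upper component of $\mathcal D_+\chi_0$ shows that

$$
|\mathfrak Df|\lesssim|\mathcal D_+\chi_0|+|\alpha||\chi_0|+(|Z|+|v|)|\chi_0| .
$$

On $Q'$ the first two terms are $O(s)$ in $L^2$, and the third is $O(s^{3/2})$ in $L^{4/3}$.

Let $0\le\theta\le1$ be a smooth cutoff supported in $Q'$, equal to 1 farther than $s^{-1/2}$ from $\partial Q$, with $|\nabla\theta|\lesssim s^{1/2}$. By Eq. (20), $f\nabla\theta$ is $O(s)$ in $L^4$. Extend $\theta f$ periodically by magnetic translations, which is possible because $L^2\in2\pi\mathbb Z$, and set $\psi=\Pi(\theta f)$. Equation (8) gives

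$$
\|\psi-\theta f\|_4\lesssim s,\qquad\|\psi\|_4\lesssim s^{1/2}. \tag{21}
$$

The density $\nu=2|\psi|^2$ of this periodic LLL state approximates $\theta^2n$:

$$
\theta^2n-\nu=2\left(|\theta f|^2-|\psi|^2\right)+4\theta^2\operatorname{Re}\left[\bar f(w-f)\right]+2\theta^2\left(|w-f|^2-|v|^2\right). \tag{22}
$$

The three terms are $O(s^{3/2})$ in $L^2$, $O(s^{3/2})$ in $L^{4/3}$ and $O(s^2)$ in $L^1$, respectively.

*Step 4: completing the squares.* For any real $\phi$ with compact support in $Q$, Eq. (12) implies

$$
\int\phi\,(n-\lambda)=\int\left(\phi\tilde h-\phi u+Z\cdot\nabla^\perp\phi\right).
$$

Completing the squares in $\sigma_\lambda$, and dropping the terms with $(u+\phi)^2$, $(\tilde h-\phi/\kappa)^2$, $|r|^2$ and $|v|^2$, we get

$$
\int_Q\sigma_\lambda\ge\int\phi\,(n-\lambda)-\frac12\int\left(m_0^2\phi^2+|\nabla\phi|^2\right)+\frac12\|Z-\nabla^\perp\phi\|_2^2 . \tag{23}
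$$

We choose $\phi=\theta^2\phi_0$ with $\phi_0=K(\nu-\lambda\theta^2)$, where $K$ acts on $Q$-periodic functions. Since $\|\nu-\lambda\theta^2\|_2\lesssim s$, the function $\phi_0$ is $O(s)$ in $H^2$, and hence in $L^2$, $L^4$ and $L^\infty$. Let

$$
I=\int\phi_0\,(\nu-\lambda\theta^2)=\int\left(m_0^2\phi_0^2+|\nabla\phi_0|^2\right).
$$

By Eq. (22), the first integral on the right of Eq. (23) equals $I+O(s^{5/2})$. By the bound on $\nabla\theta$, the second integral is at most $I+O(s^{5/2})$.

It remains to bound $I$. The kernel of $K$ is positive, so $K\theta^2\le1/m_0^2$. Keeping only the zero mode gives $\int\theta^2K\theta^2\ge L^2(1-Cs^{1/2})/m_0^2$. If $\bar\nu$ is the mean of $\nu$ over $Q$, Eq. (5) therefore yields

$$
I\ge\frac{L^2}{m_0^2}\left[\beta_\rho(\psi)\,\bar\nu^2-2\lambda\bar\nu+\lambda^2\right]-Cs^{5/2}.
$$

We insert this in Eq. (23), divide by $L^2\ge s^{-2}$, and use $\lambda=\beta_\triangle n_\triangle$. The result is Eq. (15), with

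$$
\Sigma_Q=\frac{[\beta_\rho(\psi)-\beta_\triangle]\,\bar\nu^2+\beta_\triangle(\bar\nu-n_\triangle)^2}{2m_0^2}+\frac{\|Z-\nabla^\perp\phi\|_2^2}{2L^2}. \tag{24}
$$

The surplus is nonnegative by Eq. (6). (If $\psi=0$, the term containing $\beta_\rho$ is absent.)

We now regard a periodic configuration as a field on the plane and average Eq. (15) over the position of $Q$. The square may be larger or smaller than the cell. With Eq. (14) we obtain

$$
g_s^2(\delta\mathcal E-\delta\mathcal E_\triangle)\ge\langle\Sigma_Q\rangle-C\lambda^{9/4}. \tag{25}
$$

This proves Eq. (1).

Input (A) entered only through Eq. (6). If $\beta_\triangle$ is replaced by the infimum of $\beta_\rho$ over all periodic LLL states, Eqs. (13) and (25) give the leading ground-state energy without any of (A)–(C).

### B. Structure of the ground state

#### 1. Superconductor vortices: local triangular order

Consider any sequence of configurations, on arbitrary cells, with

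$$
\epsilon\to0,\qquad\delta\mathcal E\le\delta\mathcal E_\triangle+o(\epsilon^2). \tag{26}
$$

By Section III A 2, this includes the ground states on all compatible cells, and on all cells whose ratio of perimeter to area is $o(\epsilon)$.

*On a disk of any fixed radius around a typical point, there are a gauge and a triangular state $U$ such that*

$$
a-a_0\to0,\qquad\frac{w}{\sqrt{n_\triangle/2}}-U\to0,\qquad\frac v{\sqrt{n_\triangle}}\to0,\qquad\frac Z{n_\triangle}-\nabla^\perp K|U|^2\to0 \tag{27}
$$

*in $L^2$. For smooth solutions of the field equations, and in particular for ground states, the last three limits hold in $C^1$.*

Indeed, Eqs. (25) and (26) give $\Sigma_Q=o(\lambda^2)$ for typical positions of $Q$. For these squares Eq. (24) applies. It shows that $\bar\nu/n_\triangle\to1$ and $\beta_\rho(\psi)\to\beta_\triangle$, so Eq. (7) holds for the normalized $\psi$.

The remaining differences are small on average over $Q$. The means of $|w-f|^2$, $|v|^2$, $(h-1)^2$ and $|\alpha|^4$ are $O(\lambda^2)$, that of $|\theta f-\psi|^4$ is $O(\lambda^3)$, and that of $|Z-\nabla^\perp\phi|^2$ is $o(\lambda^2)$. Where $\theta=1$ we also have $\nabla\phi=\nabla K\nu+O(\lambda s^{1/2})$. Markov's inequality, followed by an average over the position of $Q$, proves Eq. (27) in $L^2$.

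For the $C^1$ statement we need the field equations of Eq. (9):

$$
\kappa\nabla^\perp h=Z,\qquad \nabla^\perp G+Z=2\operatorname{Re}(\bar rW^\perp),\qquad D_-r=2(1-G)w,\qquad D_+r=-2(1+G)v .
$$

They imply $\operatorname{div}Z=0$ and $(\nabla-ia)\cdot W=0$ [2]. With these constraints they form an elliptic system,

$$
\begin{aligned}
\left[(\nabla-ia)^2+2h-1\right]w&=\mathcal N_w,\\
\left[(\nabla-ia)^2-2h-1\right]v&=\mathcal N_v,\\
(m_0^2-\Delta)Z&=\nabla^\perp n+2\operatorname{Re}(\bar rW^\perp).
\end{aligned} \tag{28}
$$

Here $\mathcal N_w$ and $\mathcal N_v$ are sums of terms of the types $Z(\nabla-ia)W$, $W\nabla Z$, $Z^2W$ and $W^2\bar W$.

We work on a larger typical disk, centered at the origin. Since $\kappa\nabla^\perp h=Z$, the field $h$ is bounded in $H^1$ and hence in $L^4$. The divergence-free potential $a$ is then bounded in the interior. The collection $\Psi=(w,v,Z)$ obeys

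$$
|\Delta\Psi|\le C\left[(1+|\Psi|)|\nabla\Psi|+(1+|h|+|\Psi|^2)|\Psi|\right],\qquad\|\Psi\|_2=O(\sqrt\epsilon),
$$

with constants that now depend on the radius.

To bound $\Psi$ we use the rescaling argument familiar from harmonic maps [16]. Take coordinates centered on any interior unit disk, and suppose that $(1-|x|)|\Psi(x)|$ has a maximum greater than 1 at $x_0$. Put $\ell=1/(2|\Psi(x_0)|)$ and $\Psi'(x)=\ell\,\Psi(x_0+\ell x)$. On the unit disk $|\Psi'|\le1$, $|\Psi'(0)|=1/2$ and $\|\Psi'\|_2\le\|\Psi\|_2$. Moreover $\Psi'$ obeys a linear differential inequality, with a bounded first-order coefficient and a potential bounded in $L^4$. Interior estimates give $|\Psi'(0)|=O(\sqrt\epsilon)$, a contradiction.

Thus $\Psi$ is bounded, and the same linear estimates show that it is $O(\sqrt\epsilon)$ in the Sobolev space $W^{2,4}$. The source in the last line of Eq. (28) is then $O(\epsilon)$, so $Z$ is $O(\epsilon)$ in $W^{2,4}$. This space embeds compactly in $C^1$, which completes the proof.

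The zeros of $U$ are simple. Away from the rim of a typical disk, the superconductor vortices of the ground state therefore correspond one to one to the sites of a triangular lattice and converge to them.

#### 2. Zeros of the neutral condensate

By Eq. (27), the limiting profile of $Z_+$ is $i\partial_+R$ with $R=K|U|^2$. The superfluid vortices are the critical points of $R$, and the winding number of a nondegenerate one is the sign of its Hessian determinant.

*For every $m_0>0$, the function $R$ has exactly six critical points per cell, all nondegenerate. They are a minimum at the lattice site, two maxima at the centers of the triangles, and three saddles at the midpoints of the bonds.*

A similar count is known for heat kernels on tori [17]. The series (3) has coefficients of both signs, so we give a direct proof. The six points are rotation centers of the lattice and hence critical. We must exclude others and determine their types.

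In suitably scaled Cartesian coordinates $(X,Y)$ the lattice is generated by $(\pi,\pm\pi)$. Then $k\cdot x=jX+lY$, with integers $j\equiv l\pmod 2$ and $M=(j^2+3l^2)/4$. Put $p_1=\cos X$ and $p_2=\cos Y$, and let $T_j$ be the Chebyshev polynomials. By Eq. (3), $R$ is a constant minus a positive multiple of

$$
\begin{aligned}
F={}&2p_1^2+2p_1p_2+\gamma_3\left[2T_3(p_1)\,p_2+T_2(p_2)\right]+\gamma_4\left[T_4(p_1)+2T_2(p_1)T_2(p_2)\right]\\
&+\frac12\sum_{j,l:\,M\ge7}\gamma_M\,T_{|j|}(p_1)\,T_{|l|}(p_2).
\end{aligned}
$$

Here $|\gamma_M|\le6^{1-M}$, because $1/(m_0^2+k^2)$ decreases with $k^2$.

On $[-1,1]$ one has $|T_j'|\le j^2$ and $|T_j''|\le j^2(j^2-1)/3$. A shell with $M\ge7$ contains at most $3M$ pairs $(j,l)$, and the first and second derivatives of each product are at most $16M^2/3$. The last sum therefore contributes at most $8\sum_{M\ge7}M^36^{1-M}<0.08$ to any such derivative.

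The derivatives $(\partial_1,\partial_2,\partial_{11},\partial_{12},\partial_{22})$ with respect to $p_1,p_2$ are bounded by $(18,6,48,18,4)$ for the first bracket, and by $(24,8,88,32,8)$ for the second. Consequently, on $[-1,1]^2$,

$$
\begin{gathered}
|F_1-4p_1-2p_2|<0.7,\qquad|F_2-2p_1|<0.3,\\
|F_{11}-4|<1.9,\qquad|F_{12}-2|<0.75,\qquad|F_{22}|<0.23 .
\end{gathered} \tag{29}
$$

A critical point satisfies $F_1\sin X=F_2\sin Y=0$. We count solutions on the torus $0\le X,Y<2\pi$, which contains two cells.

1. If both sines vanish there are four points, with Hessian $\operatorname{diag}(-p_1F_1,-p_2F_2)$. By Eq. (29) they are maxima of $F$ when $p_1=p_2$, and saddles when $p_1=-p_2$.
2. If only $\sin X$ vanishes there is no solution, because $|F_2|>1.7$.
3. If only $\sin Y$ vanishes, $F_{11}>0$ allows one value of $p_1$ for each $p_2=\pm1$. The resulting four points are the triangle centers, where $p_1=-p_2/2$. Their Hessian $\operatorname{diag}(F_{11}\sin^2X,-p_2F_2)$ is positive definite.
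4. If neither sine vanishes, then $F_1=F_2=0$. Every symmetric matrix within the bounds (29) has determinant below $5.9\times0.23-1.25^2<0$. This includes the average of the Hessian along any segment, so the map $p\mapsto(F_1,F_2)$ is injective. The only solutions are the four bond midpoints with $p_1=p_2=0$, and they are saddles.

This gives twelve points on two cells, with the stated types.

#### 3. The exact superconductor and superfluid lattices

Equation (27) describes the limit $\epsilon\to0$. On a fixed compatible cell the pattern is exact at finite $\epsilon$. We fix such a cell, with any number $N$ of flux quanta, and scale it by $b^{-1/2}$ to keep its flux constant. We use a Lyapunov–Schmidt reduction, as Ref. [7] does for $N=1$. It applies to the global minimum because the estimates of Section III B 1, on a disk that covers the cell, show that every ground state is small in $H^2$.

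Write $a=ba_0+\alpha$, with $\alpha$ periodic, divergence free and of zero mean, and fix the boundary phases by a translation. The equation $\kappa\Delta\alpha=Z$ expresses $\alpha$ through the divergence-free, zero-mean part of $Z$. At $\epsilon=0$, the linear part of Eq. (28) is invertible except on the $N$-dimensional LLL component $\psi$ of $w$. By the implicit function theorem, all small solutions lie on a smooth graph over $\psi$:

$$
w=\psi+O(\|\psi\|^3),\qquad v=O(\|\psi\|^3),\qquad Z=2\nabla^\perp K|\psi|^2+O(\|\psi\|^4).
$$

The graph is unique, so it respects phase rotations and all spatial symmetries that preserve the boundary conditions.

On this graph the energy is Eq. (13), with $\langle n\rangle$ replaced by $2\langle|\psi|^2\rangle$ and a smooth remainder $O(\epsilon\|\psi\|^4+\|\psi\|^6)$. After rescaling $\psi$ by $\sqrt\epsilon$ and the energy by $\epsilon^2$, the remainder is $O(\epsilon)$ in $C^2$ on bounded sets.

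By Eq. (5), equality in Eq. (6) forces $\Theta_\psi(1)=\Theta_U(1)$. By (C), the minima of the limiting functional are therefore finitely many phase circles of triangular states. At each of them the Hessian of $\Theta_\psi(t)$, modulo constant factors, is nonnegative for all $t$. It is positive definite for $t$ near 1, by (C) and continuity. Equation (5) then shows that the Hessian of $\beta_\rho$ is positive definite. The amplitude direction in Eq. (13) is nondegenerate as well.

For small $\epsilon$ there is thus exactly one critical circle near each limiting circle, and every ground state lies on one of them. The magnetic translations of the limiting triangular lattice preserve the boundary conditions, the energy and the limiting circle. They must therefore preserve the nearby critical circle. Up to a gauge transformation, the ground state is periodic under this triangular lattice.

It is then also a ground state on the cell with $N=1$. There the LLL is one dimensional and is preserved by the rotation through $\pi/3$ about its zero. By uniqueness of the graph, the solution has this symmetry up to a phase. The vector field $Z$ consequently vanishes at all six rotation centers. By the $C^1$ convergence (27) and Section III B 2, it has no other zeros, and the winding numbers are those of the limit. Likewise $w$ has a single zero per cell, which must be the sixfold center.

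*For every compatible cell there is thus an $\epsilon_0>0$ such that, for $B_c<B_{\rm ext}<(1+\epsilon_0)B_c$, every global minimizer of the DSGS energy has the following properties:*

- The superconductor vortices have unit winding and form an exact equilateral triangular lattice.
- The neutral condensate has exactly six zeros per superconductor vortex.
- One zero has winding $+1$ and coincides with the superconductor vortex.
- Two zeros have winding $+1$ and lie at the triangle centers, forming a honeycomb lattice.
- Three zeros have winding $-1$ and lie at the bond midpoints, forming a kagome lattice.

## IV. Conclusion

We have shown that the vortex pattern found in Ref. [5] within a restricted ansatz describes the global minimum of the classical DSGS energy near $B_c$. The main new ingredient is the local estimate (15). It holds for arbitrary fields, including those with large amplitudes, both polarizations and higher Landau levels. It gives the energy bound (1) and the local order (27) independently of the volume, and it leads to exact crystallization on compatible cells.

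The location of the transition, the reduction to the LLL and the count of the zeros of the limiting neutral field do not depend on inputs (A)–(C). The value of the optimal constant uses (A), the local order uses (A) and (B), and the exact lattice also uses (C).

The interval $\epsilon_0$ obtained here depends on the cell. At fixed $\epsilon$ in infinite volume we have therefore not excluded a small density of defects or grain boundaries. The error $O(\epsilon^{9/4})$ in the lower bound is also larger than the error $O(\epsilon^3)$ of the trial state, and we do not claim that it is optimal.
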